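\documentclass[twocolumn,longbibliography]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}
\newcommand{\EE}{\mathcal E}
\begin{document}

\title{Single-exposure absorption imaging at the shot-noise limit without training images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Absorption imaging of ultracold atoms needs a reference frame that reproduces the fringes of the probe. The reference can be inferred from the exposure that contains the atoms, but present methods first learn the fringes from a library of atom-free images, which has to cover the drifts of the apparatus. Here we remove the library. The fringes are learned from patches of the same exposure and continued behind the atoms by solving one linear system. For a background of $K$ plane waves and patches of $P$ pixels, we prove that, to leading order in the photon noise, the reference adds about $K/(\lambda P)$ times the variance of a second exposure or less, where $\lambda$ is an eigenvalue measurable from the frame. For fringes of any strength and spacing, the added variance in a frame of $N$ pixels is at most of order $e^{C\sqrt K}\log N/N$, and this guarantee extends to Newton's rings. The order $\sqrt K$ of the exponent is optimal: under unrestricted drift no method, trained networks included, can improve it. The results are analytic and have not been tested on experimental data.
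\end{abstract}

\maketitle

\section{Introduction}

Most measurements on ultracold gases end with an image. In absorption imaging, a camera records the attenuation of a resonant beam, and the optical density (OD) follows from comparing the transmitted light with the light that would have arrived without atoms \cite{Ketterle}. The latter is hard to know. The coherent probe interferes with its own reflections and with light scattered by dust, and the resulting stripes and rings move with every vibration of the optics.

The usual reference is a second exposure. It misses the motion of the fringes, and even with a perfectly stable probe it doubles the shot-noise variance at low OD. Linear methods replace it by a combination of stored atom-free frames \cite{Li,Ockeloen,Niu,Xiong}, and can come close to the noise of a single frame. Adding shifted copies of these frames reduces the library to a few tens of images \cite{Song}. Ness \emph{et al.} \cite{Ness} showed that linear methods deteriorate as the apparatus drifts. They trained a neural network on about $3\times10^4$ frames to complete the background behind a mask, and obtained less noise from one exposure than from two. Networks have since been applied to dual-species imaging \cite{Lee}. A recent comparison finds them only slightly better than linear methods, and puts the required library at $10$ to $10^4$ images, depending on the beam \cite{Spielman}. All of these approaches rely on the present fringes resembling earlier ones.

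In this work, we use the fact that a shifted patch of a fringe pattern is another sample of the same fringes, so that one exposure contains its own library. The procedure is a variant of gap filling by singular spectrum analysis \cite{Osipov,Shlemov} and of autocalibration in magnetic resonance imaging \cite{Jacob}, and we do not claim its two steps as new. What imaging requires is control of its error across a solid hole. Standard guarantees for such completion assume randomly placed samples and incoherent frequencies \cite{ChenChi}. Without a frequency gap, near-optimal bounds are known for denoising a complete one-dimensional record \cite{Ostrovskii}, and for extrapolating one, at a cost exponential in the number of waves \cite{Zhang}.

Here we supply the error analysis for a masked image, and thereby obtain single-exposure imaging with guaranteed accuracy and no training images. Theorem~\ref{th:shot} bounds the noise covariance of the reference and shows that learning the fringes from the same frame costs nothing at leading order. Theorem~\ref{th:uniform} covers faint, unresolved and curved fringes. Theorem~\ref{th:lower} shows that its exponent has the best possible order. No fringe information passes between shots, so the bounds hold however the fringes drift.

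\section{Methods}

\paragraph*{Imaging model.}

The frame has $N=L^2$ pixels. As in Ref.~\cite{Ness}, the atoms are confined to a known mask $M$, which lies in a centered square of side $D=\rho L$. The counts $Y(x)$ are independent Poisson variables with means $I(x)e^{-\mathrm{OD}(x)}$, where $\mathrm{OD}=0$ outside $M$. We write the probe as $I=I_0b$. The flat field $I_0$ is any known positive profile, possibly a constant, and $n=\min I_0\ge1$. The background $b$ is unknown, with $1/2\le b\le2$. Outside $M$ we set
\begin{equation}
y=Y/I_0=b+\xi ,
\end{equation}
and inside $M$ we set $y=\xi=0$. The noise $\xi$ has zero mean and variance at most $\sigma^2=\max_{x\notin M}(b/I_0)$.

Using a reference $\hat I$ in place of the true probe changes the OD image by exactly $\log(\hat I/I)$. We measure this change in units of the shot noise,
\begin{equation}
\EE=\frac1{|M|}\sum_{x\in M}I(x)\log^2\frac{\hat I(x)}{I(x)} .
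\end{equation}
To leading order in $1/n$, a second exposure with perfectly stable fringes gives $\EE=1$ on average. A reference built from the pixels outside $M$ is independent of the counts inside. At low OD, the residual noise relative to this ideal double exposure is therefore $\sqrt{(1+\EE)/2}$, with a floor of $1/\sqrt2$.

\paragraph*{Self-calibrated completion.}

Let $Q=\{0,\dots,W-1\}^2$ be a window of $P=W^2$ pixels. We require at least $2(W-1)$ pixels between the central square and each edge of the frame, which allows $W\approx(L-D)/4$. The patch of an image $f$ at position $t$ is $f_t=(f(t+q))_{q\in Q}$.

Let $Hf$ be the matrix whose columns are all patches inside the frame and their point reflections, each divided by $\sqrt{2P}$. The positions whose patches meet $M$ form the set $S_1$ and give the block $H_1f$. The others give the block $H_0f$. We use $\|\cdot\|$ for Euclidean and operator norms and $\nF{\cdot}$ for the Frobenius norm. Then $\nF{Hf}\le\|f\|$, with equality if $f$ is supported in $M$.

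An orthogonal projector $\Pi$ of rank $K$ on $\mathbb R^Q$ defines the even filter
\begin{equation}
\varphi(\tau)=\frac1P\sum_{q:\;q,\,q+\tau\in Q}\Pi(q,q+\tau).
\end{equation}
Its frequency response is $\tilde\varphi(k)=P^{-1}\|\Pi\,(e^{ik\cdot q})_{q\in Q}\|^2$. Hence
\begin{equation}\label{eq:symbol}
0\le\tilde\varphi\le1,\qquad \int\tilde\varphi=\varphi(0)=K/P ,
\end{equation}
where integrals over wave vectors are normalized. Filters with these properties also underlie Ref.~\cite{Ostrovskii}. At each pixel covered by $P$ patches, summing over those patches gives
\begin{equation}\label{eq:filter}
H^\dagger Hf=f,\qquad H^\dagger\Pi Hf=\varphi*f .
\end{equation}
By the choice of $W$, this includes all of $M+Q-Q$. We write $\Phi$ for the matrix $[\varphi(x-x')]_{x,x'\in M}$.

Given $K\le P/8$, the reference is computed in two steps. First, take $\Pi$ to be the projector onto the $K$ leading left singular vectors of $H_0y$. Second, solve
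\begin{equation}\label{eq:solve}
(1-\Phi)\,g=(\varphi*y)|_M .
\end{equation}
These are the normal equations for minimizing $\nF{(1-\Pi)H(y+g)}$ over images $g$ supported in $M$. The reference is $\hat I=I_0g$, with $g$ clipped to $[1/2,2]$. Both steps are ordinary linear algebra, and products with their matrices can be computed by fast Fourier transforms.

For the analysis, let $\Pi_*$ project onto the $K$ leading left singular vectors of the noiseless matrix $Hb$, with filter $\varphi_*$ and matrix $\Phi_*$. Define
\begin{equation}
\Delta=\nF{(1-\Pi_*)Hb},\qquad \lambda=\lambda_{\min}(1-\Phi_*).
\end{equation}
We call the rank of $Hb$ the patch rank. A real sum of $K$ plane waves has patch rank at most $K$, and thus $\Delta=0$, because its wave vectors occur in opposite pairs. Uniform light counts as one wave and each set of stripes as two.

Before clipping, the error $e=g-b|_M$ satisfies
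\begin{equation}\label{eq:error}
(1-\Phi)\,e=\big[\varphi*\xi-(b-\varphi*b)\big]\big|_M ,
\end{equation}
as follows by inserting $y+g=b+\xi+e$ in Eq.~\eqref{eq:solve}.

\paragraph*{Noise and stability estimates.}

The photon noise enters through
\begin{equation}
\varepsilon=\sup_k\Big|\sum_x\xi(x)e^{-ik\cdot x}\Big|,\qquad \nu=\frac{\sqrt K\,\varepsilon}{W}.
\end{equation}
Up to a reflection, $[\xi(t+q)]_{q,t}$ is a submatrix of the convolution with $\xi$, so $\|H\xi\|\le\varepsilon/W$. By Eq.~\eqref{eq:filter}, every rank-$K$ projector, even one that depends on $\xi$, obeys
\begin{equation}\label{eq:nu}
\|(\varphi*\xi)|_M\|\le\nF{\Pi H\xi}\le\nu .
\end{equation}

\begin{lemma}\label{lem:noise}
If $\ell=\log(256N/\delta)\le nN$, then $\varepsilon^2\le30N\ell/n$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Place the origin at the center of the frame. Bernstein's derivative inequality bounds both partial derivatives of the Fourier sum by $L\varepsilon/2$. Its maximum on an $8L\times8L$ grid of wave vectors is therefore at least $(1-\pi/8)\varepsilon$. At each grid point, the real and imaginary parts are sums of independent centered Poisson variables, with weights at most $1/n$ in modulus and total variance at most $2N/n$. By Bernstein's tail bound \cite{BLM}, each exceeds
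\[
2\sqrt{N\ell/n}+\ell/(3n)\le\tfrac73\sqrt{N\ell/n}
\]
in modulus with probability at most $2e^{-\ell}$. There are $128N$ such sums, and $2(7/3)^2(1-\pi/8)^{-2}<30$.
\end{proof}

The next lemma shows that Eq.~\eqref{eq:solve} is always solvable. It is a discrete uncertainty principle of the Nazarov--Jaming type \cite{Jaming}, proved by a classical Poisson-kernel argument \cite{Havin}.

\begin{lemma}\label{lem:hole}
Let $\varphi$ satisfy Eq.~\eqref{eq:symbol} with $K\le P/8$. If a unit vector $v$ is supported in a square of side $d$, then
\[
\langle v,v-\varphi*v\rangle\ge\tfrac14\exp(-13d\sqrt K/W).
\]
\end{lemma}

\begin{proof}
Take the square to be $\{0,\dots,d-1\}^2$ and put $p(z)=\sum_xv(x)z_1^{x_1}z_2^{x_2}$. The left-hand side is $a=\int(1-\tilde\varphi)|p|^2\le1$. It is positive because both factors are nonzero trigonometric polynomials. The weight $w=1-(1-a)\tilde\varphi$ satisfies $\int w|p|^2\le2a$ and, by concavity, $\log w\ge\tilde\varphi\log a$.

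Set $\gamma=\sqrt{2K/P}\le1/2$ and $r=(1-\gamma)/(1+\gamma)$. Let $\mathcal P$ denote the Poisson average for a point $z$ with $|z_1|=|z_2|=r$. Its kernel is at most $\gamma^{-2}$, so $\mathcal P\tilde\varphi\le1/2$. Subharmonicity in each variable and Jensen's inequality give
\begin{align*}
\log|p(z)|^2&\le\mathcal P\log(w|p|^2)-\mathcal P\log w\\
&\le\log\mathcal P(w|p|^2)-\tfrac12\log a .
\end{align*}
Exponentiating and averaging over the phases of $z$ yields $\sum_xv(x)^2r^{2(x_1+x_2)}\le2\sqrt a$.

Reflecting $v$ within the square leaves $a$ unchanged and replaces $x_1+x_2$ by $2(d-1)-x_1-x_2$. Averaging the two inequalities gives $r^{2(d-1)}\le2\sqrt a$. The claim follows from $\log(1/r)=2\operatorname{artanh}\gamma\le2.2\gamma$.
\end{proof}

The last lemma states that a projector that fits the atom-free patches also fits the hidden ones. Put
\begin{equation}
G=4\exp\big[13(1+D/W)\sqrt K\big].
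\end{equation}

\begin{lemma}\label{lem:transfer}
For every orthogonal projector $\Pi'$ on $\mathbb R^Q$,
\[
\nF{(1-\Pi')H_1b}\le G\big[\Delta+\nF{(1-\Pi')H_0b}\big].
\]
\end{lemma}

\begin{proof}
Regard $R=(1-\Pi')Hb$ as a function of the patch position $t$. Let $R_0$ and $R_1$ be its two blocks, extended by zero. Each entry of $R$ is a fixed combination of shifts of $b$, so convolution in $t$ commutes with forming $R$. For $t\in S_1$ all the positions involved lie in the frame, and
\[
R_1-\varphi_**R_1=(1-\Pi')H_1f+\varphi_**R_0 ,
\]
where $f$ is $b-\varphi_**b$ restricted to $M+Q-Q$. On that set Eq.~\eqref{eq:filter} gives $f=H^\dagger(1-\Pi_*)Hb$, so $\|f\|\le\Delta$. By Eq.~\eqref{eq:symbol}, the right-hand side has norm at most $\Delta+\nF{R_0}$. Since $S_1$ lies in a square of side $D+W$, Lemma~\ref{lem:hole} shows that the left-hand side, restricted to $S_1$, has norm at least $\nF{R_1}/G$.
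\end{proof}

\section{Results}

\paragraph*{Residual noise of the completed background.}

If the ideal filter were known and $\Delta=0$, the error would be
\begin{equation}
e^\circ=(1-\Phi_*)^{-1}(\varphi_**\xi)|_M .
\end{equation}
We first show that the learned filter does almost as well. Let $s$ be the $K$th singular value of $\Pi_*H_0b$, which measures the weakest retained component, and set $\beta=2(\Delta+\varepsilon/W)/s$.

\begin{theorem}\label{th:shot}
For any background, $e^\circ$ has zero mean and
\begin{equation}\label{eq:cov}
\operatorname{Cov}e^\circ\preceq\sigma^2\,\Phi_*(1-\Phi_*)^{-1}.
\end{equation}
Whenever $\beta<\lambda$,
\begin{align}\label{eq:rem}
(\lambda-\beta)\|e-e^\circ\|\le{}&\sqrt2\,(1+\beta\sqrt K)\Delta+(\sqrt2+\lambda^{-1})\beta\nu\nonumber\\
&+2\beta^2\sqrt{K|M|}.
\end{align}
\end{theorem}

\begin{proof}
Let $U$ be the block of the convolution with $\varphi_*$ that maps the exterior of $M$ into $M$. Since $\tilde\varphi_*^2\le\tilde\varphi_*$, we have $\Phi_*^2+UU^\dagger\preceq\Phi_*$. Together with $\operatorname{Cov}\xi\preceq\sigma^2$, this gives Eq.~\eqref{eq:cov}.

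Write $H_0y=\Pi_*H_0b+E$, where $\|E\|\le\Delta+\varepsilon/W$. The $(K+1)$th singular value of $H_0y$ is at most $\|E\|$, so $\|(1-\Pi)\Pi_*H_0b\|\le2\|E\|$. The two projectors have equal rank, and therefore
\[
\|\Pi-\Pi_*\|=\|(1-\Pi)\Pi_*\|\le\beta .
\]
Equation~\eqref{eq:filter} then gives $\|\Phi-\Phi_*\|\le\beta$. From Eq.~\eqref{eq:error}, on $M$,
\[
(1-\Phi)(e-e^\circ)=(\varphi-\varphi_*)*\xi+(\Phi-\Phi_*)e^\circ-(b-\varphi*b).
\]
The first term has norm at most $\sqrt2\beta\nu$, because $\Pi-\Pi_*$ has rank at most $2K$. The second has norm at most $\beta\nu/\lambda$, by Eq.~\eqref{eq:nu}.

For the third term, introduce the matrix $B_x(q,q')=b(x-q+q')$. Its rows are patches of $b$, its columns are reflected patches, and $\nF{B_x}\le2P$. In the Frobenius inner product, $(b-\varphi*b)(x)=P^{-1}\langle1-\Pi,B_x\rangle$. Split
\begin{align*}
1-\Pi={}&(1-\Pi)(1-\Pi_*)+(1-\Pi_*)(1-\Pi)\Pi_*\\
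&+\Pi_*(1-\Pi)\Pi_* .
\end{align*}
The first piece contributes $P^{-1}\sum_q[(1-\Pi)(1-\Pi_*)b_{x-q}](q)$. By Cauchy--Schwarz, its squared norm over $M$ is at most $P^{-1}\sum_t\|(1-\Pi_*)b_t\|^2\le2\Delta^2$.

The second piece contributes at most $P^{-1}\sqrt K\beta\,\nF{(1-\Pi_*)B_x}$ at $x$. Each reflected patch is a column of at most $P$ of the $B_x$, so $\sum_{x\in M}\nF{(1-\Pi_*)B_x}^2\le2P^2\Delta^2$. This piece thus has norm at most $\sqrt{2K}\beta\Delta$.

The third piece has Frobenius norm at most $\sqrt K\beta^2$ and contributes at most $2\sqrt K\beta^2$ at each pixel. Adding these bounds and using $1-\Phi\succeq\lambda-\beta$ proves Eq.~\eqref{eq:rem}.
\end{proof}

Suppose now that $b$ has patch rank $K$. Then $\Delta=0$, and Lemma~\ref{lem:transfer}, applied to the projector onto the range of $H_0b$, shows that $s>0$. Every remaining term on the right of Eq.~\eqref{eq:rem} is quadratic in the noise. The uncertainty in the learned fringes therefore drops out at leading order.

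To state the consequence, define the nonuniformity $u=\sigma^2\max_M(I_0/b)$, which is close to $1$ for a flat beam with low-contrast fringes. As the photon number is scaled up at fixed $b$,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\,\langle\EE\rangle\le\frac{uK}{\lambda P}.
\end{equation}
Indeed, Lemma~\ref{lem:noise} with $\delta=n^{-2}$ gives $\|e^\circ\|=O(\sqrt{\log n/n})$ and $\|e-e^\circ\|=O(\log n/n)$, outside an event of probability $n^{-2}$. On that event clipping keeps $\EE=O(n)$, and clipping never increases the error. Hence $\langle\EE\rangle\le|M|^{-1}\sum_M(I_0/b)\operatorname{Var}e^\circ+o(1)$. Equation~\eqref{eq:main} follows from Eq.~\eqref{eq:cov} and $\operatorname{tr}\Phi_*=K|M|/P$.

The eigenvalue $\lambda$ can be monitored in every shot, since it lies within $\beta$ of the smallest eigenvalue of the matrix in Eq.~\eqref{eq:solve}. It can also be bounded in advance. Lemma~\ref{lem:hole} always applies, and for small masks the trace gives
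\begin{equation}\label{eq:trace}
\lambda\ge1-K|M|/P .
\end{equation}
For resolved stripes there is a bound independent of $K$. Let $b$ be a sum of plane waves with patch rank $K$, and let any two of its wave vectors differ modulo $2\pi$ by at least $2\pi/h$ in some coordinate, where $1\le h<W/3$. Then
\begin{equation}\label{eq:resolved}
\lambda\ge1-\frac{(D+h)^2}{(W+h)(W-3h)} .
\end{equation}

To derive this, we use Selberg's functions \cite{Vaaler}. An interval of length $m$ has a minorant $\psi_-$ and a majorant $\psi_+$ of its indicator, with integrals $m\mp h$, whose Fourier transforms vanish for $|k|\ge2\pi/h$. The indicator of an $m\times m$ square lies between $\psi_+\otimes\psi_-+\psi_-\otimes\psi_+-\psi_+\otimes\psi_+$ and $\psi_+\otimes\psi_+$. Let $f=\sum_ja_je^{ik_j\cdot x}$ have the wave vectors of $b$. When $|f|^2$ is summed against these weights, Poisson summation removes all cross terms, leaving
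\[
(m+h)(m-3h)\le\frac{\sum_{\rm square}|f|^2}{\sum_j|a_j|^2}\le(m+h)^2 .
\]
Let $\kappa$ be the fraction in Eq.~\eqref{eq:resolved}. Taking $m=D$ and $m=W$ shows that a vector in the range of $\Pi_*$ has at most a share $\kappa$ of its squared norm in any $D\times D$ square. For $v$ supported in $M$, this implies $\|\Pi_*v_t\|^2\le\kappa\|v_t\|^2$. Summing over $t$ gives $\Phi_*\preceq\kappa$, as claimed.

\paragraph*{Performance under drift.}

Theorem~\ref{th:shot} needs the retained components to stand above the noise. Drift can violate this, for example by fading a fringe or merging two wave vectors. The next bound has no such condition, and $K$ need not equal the patch rank.

\begin{theorem}\label{th:uniform}
For every background, every noise realization and every $K\le P/8$,
\begin{equation}
\|e\|\le G^{3/2}(2\Delta+4\nu).
\end{equation}
\end{theorem}

\begin{proof}
Put $X=H_0b$, $Z=H_0\xi$, $\hat X=\Pi(X+Z)$ and $d=\nF{\hat X-X}$. The matrix $\hat X$ is a best rank-$K$ approximation of $X+Z$. Comparing it with $\Pi_*X$ gives
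\[
d^2\le\Delta^2+2\langle Z,\hat X-\Pi_*X\rangle\le\Delta^2+2\sqrt2\,\nu\,(d+\Delta),
\]
because $\hat X-\Pi_*X$ has rank at most $2K$. Thus $\nF{(1-\Pi)X}\le d\le\Delta+2\sqrt2\nu$. By Lemma~\ref{lem:transfer}, $R_1=(1-\Pi)H_1b$ satisfies $\nF{R_1}\le G(2\Delta+2\sqrt2\nu)$.

Let $A$ be the map $(1-\Pi)H_1$ restricted to images supported in $M$. Then $A^\dagger A=1-\Phi\succeq1/G$ by Lemma~\ref{lem:hole}, and $(b-\varphi*b)|_M=A^\dagger R_1$. Since $\|(A^\dagger A)^{-1}A^\dagger\|\le G^{1/2}$, Eqs.~\eqref{eq:error} and \eqref{eq:nu} give $\|e\|\le G^{1/2}\nF{R_1}+G\nu$. The claim follows.
\end{proof}

Consider large frames with a fixed mask ratio $0<\rho<1$, where $M$ contains the disc of diameter $D$ and $W$ is as large as allowed. Let $C$ denote constants that depend only on $\rho$ and on a bound for $\max I_0/n$. After clipping, $|\log(\hat I/I)|\le2|e|$. Theorem~\ref{th:uniform} and Lemma~\ref{lem:noise} then give, with probability at least $1-1/N$,
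\begin{equation}\label{eq:uniform}
\EE\le Ce^{C\sqrt K}\,\frac{K\log N+n\Delta^2}{N}.
\end{equation}
For sums of at most $K$ plane waves, $\Delta=0$. The bound then holds for all amplitudes and wave vectors, at every photon number.

Newton's rings are covered as well. The interference of Gaussian beams with tilted and curved wavefronts has the form
\begin{equation}
b(x)=\sum_{j=1}^Jc_j\,e^{ik_j\cdot x+p_j(x)},
\end{equation}
with complex quadratic polynomials $p_j$. Suppose that $\sum_j|c_j|\le B$ and $|p_j|\le B$ across the frame, with no restriction on the $k_j$. Truncate each $e^{p_j}$ after $m$ Taylor terms. The result consists of $J$ plane waves multiplied by polynomials of degree at most $2m-2$, so its patch rank is at most $4Jm^2$. Taking $K=4Jm^2$ gives
\[
\Delta\le\sqrt N\,Be^B B^m/m!\,.
\]
The least $m$ with $B^m/m!\le(nN)^{-1/2}$ is $o(\log nN)$, and for this choice $n\Delta^2$ is bounded. Hence, for fixed $J$ and $B$ and for $n$ at most a fixed power of $N$, Eq.~\eqref{eq:uniform} yields
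\begin{equation}
\EE\le N^{-1+o(1)} .
\end{equation}
The image thus approaches the noise floor of a single frame, wherever the rings are centered.

No linear library method has this property. Such a method estimates $b(x)$, for $x\in M$, by an affine function of the exterior counts, with weights fixed before the shot. Take a single set of stripes, $b=1+c\cos(k\cdot x+\theta)$, with $k$ and $\theta$ uniformly distributed and independent of the library. The cosines at distinct pixels then have zero mean and variance $1/2$, and are uncorrelated with each other and with the noise. The mean squared error at every masked pixel is therefore at least $c^2/2$, whatever the size of the library. In units of the shot noise this is of order $nc^2$. For the same backgrounds, Eq.~\eqref{eq:uniform} with $K=3$ gives $\EE=O(\log N/N)$.

\paragraph*{Limit on any single-exposure method.}

A network is not bound by the linear argument, so one may ask whether it could avoid the factor $e^{C\sqrt K}$. We allow any procedure that uses the whole frame and any amount of earlier data. By unrestricted drift we mean that the distribution of the earlier data does not depend on the present background.

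\begin{theorem}\label{th:lower}
Let $I_0=n$, let $M$ contain the centered disc of diameter $D$, and let $K\le N$ satisfy $e^{2\rho(\sqrt K-3)}\ge8K$. For every procedure there are a background of at most $K$ plane waves and an atomic cloud for which, with probability at least $1/4$,
\begin{equation}
\EE\ge\frac{\min\{2n,\;e^{2\rho(\sqrt K-3)}/N\}}{288\rho^2K}.
\end{equation}
\end{theorem}

\begin{proof}
Place the origin at the center of the mask. Put $m=\lfloor(\sqrt K-1)/2\rfloor$ and $\theta=\pi\rho/3$. With $T_{2m}$ the Chebyshev polynomial, consider the Dolph--Chebyshev profile \cite{Dolph}
\[
v(t)=\frac{T_{2m}(\cos(\pi t/L)/\cos\theta)}{T_{2m}(1/\cos\theta)},\quad p(x)=v(x_1)v(x_2).
\]
The function $v$ is an $L$-periodic trigonometric polynomial of degree $m$, with $|v|\le v(0)=1$. So $p$ consists of at most $K$ plane waves, the constant included. Parseval's identity and Cauchy--Schwarz give $\sum_xp^2\ge N/(2m+1)^2\ge N/K$.

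Outside $M$, some coordinate satisfies $D/3\le|x_i|\le L/2$. Since $T_{2m}(1/\cos\theta)\ge e^{2m\theta}/2$, we have there
\[
p^2\le4e^{-4m\theta}\le\tau^2:=4e^{-2\rho(\sqrt K-3)}\le\frac1{2K}.
\]
Consequently $\sum_Mp^2\ge N/(2K)$.

Compare the backgrounds $b_0=1$ and $b_1=1+ap$, where $a^2=\min\{1/4,\,1/(2nN\tau^2)\}$. In case $i$, take $\mathrm{OD}=\log(2b_i)\ge0$ on $M$, so that the counts in the mask have the same distribution in both cases. The Kullback--Leibler divergence between the two Poisson frames is at most $na^2N\tau^2\le1/2$. By Pinsker's inequality, every test between the cases errs with probability at least $1/4$ in one of them.

Apply this to the test that picks the $\log b_i$ nearer to $\log(\hat I/n)$ on $M$. When it errs, $\|\log(\hat I/I)\|$ on $M$ is at least half the distance between $\log b_0$ and $\log b_1$. Using $|\log b_1|\ge2|ap|/3$, $I\ge n/2$ and $|M|\le\rho^2N$, we get $\EE\ge na^2/(36\rho^2K)$, which is the stated bound.
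\end{proof}

The two optical densities differ by $\log b_1$, so the same bound applies to methods that estimate the OD directly.

Equation~\eqref{eq:uniform} and Theorem~\ref{th:lower} together locate the limit of the technique at a fixed mask ratio. There are constants $0<c_1<c_2$ with the following properties for large $N$. For $K\le c_1\log^2N$, self-calibration gives $\EE\to0$ uniformly over all backgrounds of $K$ plane waves. For $K=\lceil c_2\log^2N\rceil$ and $n>144\rho^2K$, every method has a background on which $\EE>1$ with probability at least $1/4$. Under unrestricted drift, training therefore cannot increase the number of tolerable fringes by more than a constant factor.

\paragraph*{Effect on physical observables.}

A small error per pixel does not by itself ensure accurate observables, because the errors of a completed background are correlated. The atom number is a weighted sum $\sum_Mw(x)\mathrm{OD}(x)$, and so is the first-order change of a fitted temperature. A second exposure adds the variance $\sum_Mw^2/I$ to such a sum. For a background of patch rank $K$, Theorem~\ref{th:shot} shows that the self-calibrated reference adds, to leading order,
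\begin{equation}\label{eq:obs}
\operatorname{Var}\sum_{M}\frac{we^\circ}{b}\le u\Big(\frac1\lambda-1\Big)\sum_M\frac{w^2}{I}.
\end{equation}
If $\lambda>u/(1+u)$, one exposure is thus more precise than an ideal double exposure for every such observable at once.

As an example, take a $2048\times2048$ sensor, the mask diameter $D=190$ of Ref.~\cite{Ness}, and $W=465$. Let the background contain up to $400$ plane waves, resolved with $h=20$. Equation~\eqref{eq:resolved} gives $\lambda\ge0.775$. The bound in Eq.~\eqref{eq:main} is then below $0.0024\,u$, and the prefactor in Eq.~\eqref{eq:obs} is about $0.29\,u$ or less. For $u\approx1$ and low OD, the pixel noise is at most about $0.708$ of the ideal double-exposure value, against the floor of $0.707$. The shot-noise uncertainty of each observable falls by about $20\%$ or more. For a $50\times50$ mask, Eq.~\eqref{eq:trace} gives the similar value $\lambda\ge0.76$ for any $20$ waves, resolved or not.

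Ref.~\cite{Ness} reported a residual of $0.0681$ against a double-exposure benchmark of $0.0745$, and fit uncertainties smaller by about $17\%$. Those values were measured on real frames, while ours are leading-order bounds within the stated model, so they do not form a direct comparison.

\section{Summary and outlook}

We have shown that single-exposure absorption imaging can reach the shot-noise limit of one frame with no training images. The guarantee holds in each shot, independently of how the fringes have drifted, and extends from stripes to Newton's rings. No fixed linear method shares this property, and no method can tolerate more than a constant multiple of the number of fringes that self-calibration handles in the worst case.

Several limitations remain. The constants in Eq.~\eqref{eq:rem} are conservative. Those of Theorem~\ref{th:uniform} are far too large to give useful numbers for present sensors, so that theorem establishes a scaling law, and practical estimates should rest on Theorem~\ref{th:shot}. A heavily contaminated beam may have a large patch rank. If its fringes also recur from shot to shot, a library holds information that one frame lacks, and trained methods may do better. A test on recorded frames is the natural next step. It would also be useful to combine the two approaches, by taking a library prediction as the flat field $I_0$ and leaving only the unfamiliar fringes to self-calibration.

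\section*{Data availability}

No experimental or simulated data were generated. The numerical examples are evaluations of the bounds derived above.

\end{document}
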